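\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{On a conjecture of Bene Watts, Norin and Yepremyan on Lagrangians of $t$-intersecting hypergraphs and Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\ge3$ and $1\le t<r$. For $0\le i\le r-t$, the Frankl family $F_i$ consists of the $r$-sets with at least $t+i$ elements in $[t+2i]$. Let $\HH^r_t$ be the family of extensions of two $r$-edges sharing fewer than $t$ vertices. We prove that the Lagrangian of a $t$-intersecting $r$-graph is at most that of some Frankl family. We then determine the Tur\'an number of $\HH^r_t$ for all sufficiently large $n$, and show that every extremal $r$-graph is a blowup of a Frankl family. The case $t=1$, $r\ge 4$ is the conjecture of Hefetz and Keevash, proved by Wu, Peng and Chen for $r=4$ and by Bene Watts, Norin and Yepremyan for all $r\ge4$. Our results hold for all $r$ and $t$.
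\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $V^{(r)}$ be the collection of $r$-subsets of $V$. An {\em $r$-graph} $G$ on $V$ is identified with its edge set, a subset of $V^{(r)}$. Its minimum degree is $\delta(G)$. A pair of vertices is {\em covered} if some edge contains it. A family of sets is {\em $t$-intersecting} if any two of its members, not necessarily distinct, share at least $t$ elements.

For a family $\HH$ of $r$-graphs, the {\em Tur\'an number} $ex(n,\HH)$ is the largest size of an $n$-vertex $r$-graph with no subgraph isomorphic to a member of $\HH$. The {\em Tur\'an density} is $\pi(\HH)=\lim_{n\to\infty}ex(n,\HH)/\binom nr$. When $r\ge3$ these quantities are seldom known (see \cite{Keevash}), and many of the known cases rest on the following notion.

\begin{defi}
Let $G$ be an $r$-graph on $[n]$. A weighting $\vec x=(x_1,\dots,x_n)$ is {\em feasible} if its entries are nonnegative and sum to $1$. Put $x^A=\prod_{v\in A}x_v$ and $\lambda(G,\vec x)=\sum_{e\in G}x^e$. The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over feasible weightings. The Lagrangian of an infinite $r$-graph is the supremum over its finite subgraphs.
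\end{defi}

The {\em extension} $H^F$ of an $r$-graph $F$ is formed by adding, for each uncovered pair of $F$, an edge made of that pair and $r-2$ new vertices of its own. Tur\'an densities of extensions reduce to Lagrangians by work of Sidorenko \cite{Sid} and Frankl and F\"uredi \cite{FF}. Stability methods leading to exact results were developed by Pikhurko \cite{Pik}, Brandt, Irwin and Jiang \cite{BIJ}, and Norin and Yepremyan \cite{NY}.

Let $D^r_j$ consist of two $r$-edges with exactly $j$ common vertices, and let
$$\HH^r_t=\{H^{D^r_j}:0\le j<t\}.$$
Thus $\HH^r_1$ has one member, the extension of two disjoint edges. Hefetz and Keevash \cite{HK} determined $ex(n,\HH^3_1)$ for large $n$. They conjectured that for $r\ge4$ the extremal $r$-graph consists of all $r$-sets with exactly one vertex in a fixed set. Wu, Peng and Chen \cite{WPC} proved this for $r=4$, and Bene Watts, Norin and Yepremyan \cite{BNY} independently proved it for all $r\ge4$. Larger matchings were studied in \cite{JPW,Wu}.

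The main step in \cite{HK,WPC,BNY} is to maximize the Lagrangian of an intersecting $r$-graph. For $t$-intersecting $r$-graphs the natural candidates are the {\em Frankl families}
$$F_i=\{e\in\mathbb N^{(r)}:|e\cap[t+2i]|\ge t+i\},\qquad 0\le i\le r-t.$$
By the complete intersection theorem of Ahlswede and Khachatrian \cite{AK}, the restriction of one of them to $[n]$ is a largest $t$-intersecting $r$-graph on $[n]$. The analogue for Lagrangians is the following.

\begin{con}[Bene Watts, Norin and Yepremyan \cite{BNY}]\label{conj}
Every $t$-intersecting $r$-graph $G$ satisfies $\lambda(G)\le\max_i\lambda(F_i)$.
\end{con}

The papers above settle $t=1$, and some further special cases are treated in \cite{CWZ}. To the best of our knowledge the general case has remained open. The theorem of \cite{AK} and its weighted version due to Filmus \cite{Fil} do not apply directly, because they give all vertices the same weight.

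In this paper we prove Conjecture \ref{conj} and solve the corresponding Tur\'an problem. For a partition $V_0,V_1,\dots,V_{t+2i}$ of a vertex set (empty parts are allowed), let $S(V_0,\dots,V_{t+2i})$ consist of the $r$-sets that have at most one vertex in each of $V_1,\dots,V_{t+2i}$ and meet at least $t+i$ of these parts. Let $f^r_t(n)$ be the largest size of such an $r$-graph on $n$ vertices, over all $0\le i\le r-t$ and all partitions.

\begin{theo}\label{main}
Let $r\ge3$ and $1\le t<r$. Then $ex(n,\HH^r_t)=f^r_t(n)$ for all sufficiently large $n$, and every extremal $r$-graph has the form $S(V_0,\dots,V_{t+2i})$.
\end{theo}

For $0\le\alpha\le1/(t+2i)$ define
$$\lambda_i(\alpha)=\sum_{b=t+i}^r\binom{t+2i}{b}\alpha^b\,\frac{(1-(t+2i)\alpha)^{r-b}}{(r-b)!},\qquad \Lambda=\max_{i,\alpha}\lambda_i(\alpha).$$
Call $(i,\alpha)$ an {\em optimal pair} if $\lambda_i(\alpha)=\Lambda$. There are finitely many, since each $\lambda_i$ is a nonconstant polynomial. Theorem \ref{main} is deduced from the following strong form of Conjecture \ref{conj}.

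\begin{theo}\label{lag}
Let $r\ge3$ and $1\le t<r$. Every $t$-intersecting $r$-graph $G$ satisfies $\lambda(G)\le\Lambda=\max_i\lambda(F_i)$. Furthermore, there is $c=c(r,t)>0$ such that if $\lambda(G)>\Lambda-c$, then $G$ is isomorphic to a subgraph of some $F_i$ with $\lambda(F_i)=\Lambda$.
\end{theo}

\begin{coro}\label{dens}
$\pi(\HH^r_t)=r!\,\Lambda$.
\end{coro}

We work with the weighted set systems of \cite{BNY}. We modify them by the two methods of Ahlswede and Khachatrian, generating sets \cite{AK} and pushing-pulling \cite{AK2}; see \cite{Fil} for both methods in the setting of product measures. The new point is to change the family and the weights together, using the first-order conditions for an optimal weighting. We show that if removing the two lightest vertices does not help, then pushing-pulling does, unless the family is already symmetric.

\section{Preliminaries}

From now on $r\ge3$ and $1\le t<r$ are fixed. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$, and put $j(A)=r-|A|$. An {\em upset} on $[m]$ is a family closed under taking supersets in $[m]$.

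For $u<v$, the compression $\pi_{uv}$ replaces each member $A$ with $v\in A$, $u\notin A$ by $A-v+u$, unless that set is already a member. A family is {\em left-compressed} if no $\pi_{uv}$ changes it.

\begin{fact}[see \cite{Frankl}]\label{comp}
Compressions preserve the $t$-intersecting property and the number of members of each size, and finitely many of them make any finite family left-compressed. If $x_1\ge x_2\ge\cdots\ge0$ and $g\ge0$, they do not decrease $\sum_{A\in\A}g(|A|)x^A$.
\end{fact}

The next lemma is standard \cite{AK,Frankl}.

\begin{lemma}\label{tight}
Let $\A\subseteq2^{[m]}$ be left-compressed and $t$-intersecting.

{\em (1)} If $A,A'\in\A$, $|A\cap A'|=t$ and $v\in A\cap A'$, then $[v]\subseteq A\cup A'$.

{\em (2)} If $\A$ is an $r$-graph, then its trace $\{A\cap[2r-t]:A\in\A\}$ is $t$-intersecting.

{\em (3)} Suppose $\A$ is an upset. Let $\N(\A)=\{B\in\A:m\notin B\}$ and
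$$\PP_j(\A)=\{B\subseteq[m-1]:B\notin\A,\ B+m\in\A,\ j(B)=j\}.$$
If $B,B'\in\N(\A)\cup\bigcup_j\PP_j(\A)$ and $|B\cap B'|<t$, then $B,B'\notin\N(\A)$, $B\cup B'=[m-1]$, and $j(B)+j(B')=2r-m-t+2$.
\end{lemma}
\begin{proof}
(1) If $u<v$ lies outside $A\cup A'$, then $A-v+u\in\A$ meets $A'$ in $t-1$ elements.

(2) Take a counterexample $A,A'$ with $|A\cap A'|$ minimum. Some $v\in A\cap A'$ exceeds $2r-t$. As $|A\cup A'|\le2r-t$, some $u\le2r-t$ lies outside $A\cup A'$. Then $A-v+u,A'$ is a smaller counterexample.

(3) If $B\in\A$, then $|B\cap B'|=|B\cap(B'+m)|\ge t$, and likewise if $B'\in\A$. So neither is in $\A$. The sets $B+m$ and $B'+m$ share exactly $t$ elements, and the rest follows from (1).
\end{proof}

We also use the following observation repeatedly.

\begin{fact}\label{avoid}
If $s=2a-t$, $a\ge t$, $A\subseteq[s]$ and $|A|<a$, then some $a$-subset of $[s]$ meets $A$ in fewer than $t$ elements.
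\end{fact}

Let $\Lambda^*$ be the supremum of the Lagrangians of $t$-intersecting $r$-graphs, and let $\sigma_b$ be the $b$th elementary symmetric polynomial. The first part of the next fact is Maclaurin's inequality. The second follows from it because $[2r-t]^{(r)}$ is $t$-intersecting.

\begin{fact}\label{mac}
Let $y_1,\dots,y_m\ge0$ have positive sum. Replacing each by their mean does not decrease $\sigma_b(y_1,\dots,y_m)$, and increases it if $2\le b\le m$ and they are not all equal. If $m\le2r-t$, then $\sigma_r(y_1,\dots,y_m)\le\Lambda^*(\sum y_v)^r$, with equality only if $m=2r-t$ and all $y_v$ are equal.
\end{fact}

Following \cite{BNY}, a {\em system} on $[s]$ is a $t$-intersecting family $\A\subseteq2^{[s]}$ together with nonnegative weights $x_0,x_1,\dots,x_s$ of positive sum $|\vec x|$. Put
$$w(A)=x^A\frac{x_0^{j(A)}}{j(A)!}\ \text{ if }|A|\le r,\qquad w(A)=0\ \text{ if }|A|>r,\qquad w(\A)=\sum_{A\in\A}w(A),$$
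where $0^0=1$. Splitting $x_0$ equally among $N$ new vertices, completing the members of $\A$ to $r$-sets with new vertices in all ways, and letting $N\to\infty$, we get $w(\A)\le\Lambda^*|\vec x|^r$. The system is {\em optimal} if equality holds. By Lagrange multipliers, an optimal system satisfies
\begin{equation}\label{mult}
\frac{\partial w(\A)}{\partial x_v}=r\Lambda^*|\vec x|^{r-1}\qquad\text{for all }0\le v\le s\text{ with }x_v>0.
\end{equation}

Conversely, let $\A$ be the trace of an $r$-graph $G$ on $[s]$, and put $x_0=\sum_{v>s}x_v$. Since $\sigma_j(x_{s+1},x_{s+2},\dots)\le x_0^j/j!$, we have
\begin{equation}\label{trace}
\lambda(G,\vec x)\le w(\A).
\end{equation}
By Fact \ref{comp}, Lemma \ref{tight}(2), (\ref{trace}) and compactness, there is an optimal system on $[2r-t]$. It stays optimal if we delete the vertices of weight zero and the sets containing them.

\begin{lemma}\label{big}
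Consider an optimal system on $[s]$ with $x_0,\dots,x_s>0$. Let $m\le\min\{s,2r-t-1\}$ and $Y=x_0+x_{m+1}+\dots+x_s$. Then $x_v\le Y$ for all $v\in[m]$.
\end{lemma}
\begin{proof}
Suppose $x_v>Y$, and put $d(A)=r-|A\cap[m]|$. By (\ref{mult}),
$$w(\A)=\sum_{A\in\A}w(A)\Big(1+\frac Y{x_v}\mathbf 1_{v\in A}-d(A)\Big).$$
The terms with $d(A)\ge2$ are nonpositive. Let $\vec x'$ list $x_1,\dots,x_m$ without $x_v$. The terms with $d(A)=1$ sum to at most $Y^2\sigma_{r-2}(\vec x')\le Yx_v\sigma_{r-2}(\vec x')$. Those with $d(A)=0$ sum to at most $\sigma_r(x_1,\dots,x_m)+Y\sigma_{r-1}(\vec x')$. Hence $w(\A)\le\sigma_r(x_1,\dots,x_m,Y)$. As $x_v\ne Y$, this contradicts Fact \ref{mac}.
\end{proof}

\begin{lemma}\label{num}
Let $0<y\le x$. Put $\psi(j)=1+jy+j(j-1)y^2$ and $c_j=jx\psi(j-1)/(1+x+y)^j$.

{\em (1)} $\psi(j)+jx\psi(j-1)\le(1+x+y)^j$ for all integers $j\ge0$.

{\em (2)} Let $j,j',k$ be positive integers with $j+j'=2k+1$. Suppose $x\le1+y$ if $k=1$, $x\le1$ if $k=2$, and $x\le1/2$ if $k\ge3$. Then $c_j+c_{j'}\le1$.
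\end{lemma}
\begin{proof}
The left side of (1) is $1+j(x+y)+j(j-1)y(x+y)+j(j-1)(j-2)xy^2$. Compare it with the binomial expansion, using $y\le(x+y)/2$ and $xy^2\le(x+y)^3/8$.

For (2), put $q=x/(1+x+y)$, $v=y/(1+y)$ and $g_m=\psi(m)/(1+y)^m$. Then $c_j=jq(1-q)^{j-1}g_{j-1}$, which is at most $(1-1/j)^{j-1}g_{j-1}$ for $j\ge2$. Also
$$g_0=g_1=1,\qquad g_2=1+v^2,\qquad g_3=1+3v^2-4v^3,$$
and $g_3$ is increasing for $v\le1/2$. In all cases $c_1,c_2\le1/2$, which settles $k=1$.

Let $k=2$. Then $v\le1/2$, so $c_4\le\frac{16}{27}\cdot\frac54(1-q)<1-c_1$. With $u=1+y\ge x+y$,
$$(1+x+y)^3(1-c_2-c_3)=x^3+u(u-x)^2-3xy^2\ge x^3+y^3-2xy^2=(x-y)(x^2+xy-y^2)\ge0.$$

Let $k\ge3$. We show that every $c_j$ is at most $1/2$. As $v\le1/3$, we have $c_3\le\frac49\cdot\frac{10}9<\frac12$ and $c_4\le\frac{27}{64}\cdot\frac{32}{27}=\frac12$. For $m\ge4$ put $a_l=\binom ml y^l$. Then $a_1a_3\ge\frac49a_2^2$ and $a_0a_4\ge\frac1{36}a_2^2$, so the AM--GM inequality gives
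$$6(1+y)^m-5\psi(m)\ge(a_0+6a_4)+(a_1+6a_3)-4a_2\ge\Big(\frac{5\sqrt6}3-4\Big)a_2>0.$$
Therefore $c_j\le\frac65(\frac45)^4<\frac12$ for $j\ge5$.
\end{proof}

\section{Lagrangians of $t$-intersecting $r$-graphs}

We begin with the Frankl families.

\begin{lemma}\label{frankl}
$\lambda(F_i)=\max_\alpha\lambda_i(\alpha)$.
\end{lemma}
\begin{proof}
Let $s=t+2i$. With $x_1=\dots=x_s=\alpha$ and $x_0=1-s\alpha$, the trace of $F_i$ on $[s]$ has weight $\lambda_i(\alpha)$. Splitting $x_0$ gives the lower bound. The upper bound follows from (\ref{trace}) and Fact \ref{mac}.
\end{proof}

The main work is to classify the optimal systems.

\begin{theo}\label{class}
Let $(\A,\vec x)$ be an optimal system on $[s]$ with $s\le2r-t$ and $x_1,\dots,x_s>0$. Then $s=t+2i$ for an integer $i\ge0$, $x_1=\dots=x_s$, and the members of $\A$ of size at most $r$ are exactly the sets $A\subseteq[s]$ with $t+i\le|A|\le r$. In addition, either $x_0=0$ and $i=r-t$, or $x_0>0$ and $i\le r-t-2$.
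\end{theo}

\noindent{\bf\em Proof of Theorem \ref{class}.}
We use induction on $s$. There is no optimal system with $s<t$. If $x_0=0$, the result follows from Facts \ref{mac} and \ref{avoid}. So assume $x_0>0$, and rescale and relabel so that
$$x_0=1,\qquad \xi:=x_1\ge\dots\ge x_s=:y.$$
Compress $\A$, and then replace it by the upset generated by its members of size at most $r$. The result is left-compressed and optimal. By optimality the number of members of each size $b\le r$ has not changed, so it suffices to treat the new family. Put
$$a=\frac{s+t}2,\qquad i=\frac{s-t}2,\qquad k=r-a+1\ge1,\qquad z=ky,\qquad Z=(k-1)\xi.$$
Write $\N=\N(\A)$ and $\PP_j=\PP_j(\A)$. The last equation in Lemma \ref{tight}(3) reads $j(B)+j(B')=2k$.

\begin{lemma}\label{one}
If $k>1$, then $\PP_k\ne\emptyset$. In particular $k$, $a$ and $i$ are always integers.
\end{lemma}
\begin{proof}
Suppose $k>1$ and $\PP_k=\emptyset$. Then $s\le2r-t-1$, so $y\le1$ by Lemma \ref{big}. We remove the vertex $s$ as in \cite{BNY}. Both
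$$\A_1=\N\cup\bigcup_{j<k}\PP_j\qquad\text{and}\qquad\A_2=\N\cup\bigcup_{j>k}\PP_j$$
are $t$-intersecting. Let $w'$ be the weight on $2^{[s-1]}$ with $x_0$ replaced by $1+y$. For $j\ge0$ we have $1+jy\le(1+y)^j$, strictly if $j\ge2$. We also have $2jy\le(1+y)^j$, by $y\le1$ for $j=1$ and by $1+\binom j2y^2\ge jy$ for $j\ge2$. Hence $w(B)+w(B+s)\le w'(B)$ and $w(B+s)\le w'(B)/2$ for $B\subseteq[s-1]$, and
$$w(\A)\le\tfrac12\big(w'(\A_1)+w'(\A_2)\big).$$
So equality holds and both new systems are optimal. By induction they have the same members of size at most $r$, including a set $B$ with $j(B)\ge2$. Then $B\in\A_1\cap\A_2=\N$, and the inequality is strict, a contradiction.
\end{proof}

Next we bound the largest weight from above.

\begin{lemma}\label{two}
If $k\ge2$, then $Z<5/4$, and either $Z\le1$ or $k\xi\le3/2$. In particular $\xi\le1$, and $\xi\le1/2$ if $k\ge3$.
\end{lemma}
\begin{proof}
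Let $\mu_j=j\xi(1-(j-1)\xi)$, and let $\mu$ be the maximum of $\mu_j$ over integers $j\ge1$. We have $\mu_1=\xi$. For $j\ge2$ we have $\mu_j\le\frac j{4(j-1)}\le\frac12$ and $\mu_j-\xi=(j-1)\xi(1-j\xi)<\frac14$. So it is enough to prove $k\xi\le1+\mu$.

Suppose $k\xi>1+\mu$, so that also $(k-1)\xi>1$. By (\ref{mult}),
\begin{equation}\label{adj}
w(\A)=\sum_{A\in\A}w(A)\Big(1+\frac{\mathbf 1_{1\in A}-\xi j(A)}\mu\Big).
\end{equation}
Let $\mathcal F=\{A\subseteq[s]:|A|\ge a\}=\{A:j(A)\le k-1\}$, a $t$-intersecting family. Fix $B\subseteq\{2,\dots,s\}$ with $j=j(B)\ge0$, and note that $w(B+1)=j\xi w(B)$. We compare the contributions of $B$ and $B+1$ to (\ref{adj}) and to $w(\mathcal F)$.

If $j>k$, both brackets in (\ref{adj}) are negative. If $j=k$, the bracket of $B$ is negative and that of $B+1$ is less than $1$, while $B+1\in\mathcal F$. So in this case $\mathcal F$ receives strictly more.

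If $j<k$, then $\mathcal F$ receives $(1+j\xi)w(B)$. The contribution to (\ref{adj}) is $(1+j\xi-j(j-1)\xi^2/\mu)w(B)$ if both sets are in $\A$, it is $(j\xi+\mu_j/\mu)w(B)$ if only $B+1$ is, and it is $0$ otherwise. None of these is larger.

The case $j=k$ occurs, so $w(\mathcal F)>w(\A)$, a contradiction.
\end{proof}

Now we bound the smallest weight from below, by removing two vertices.

\begin{lemma}\label{three}
If $i\ge1$, then $\displaystyle\frac i{a-1}\le\frac{(k-1)yz}{1+z}$. In particular $k\ge2$.
\end{lemma}
\begin{proof}
Let $\phi(j)=j(j-1)y^2/(1+jy)$ for $j\ge1$, and $\phi(j)=0$ for $j<1$. Suppose that $\phi(k)<i/(a-1)$. Note that $i/(a-1)\le1$.

Let $x=x_{s-1}$, and let $\psi$ and $c_j$ be as in Lemma \ref{num}. For $B\subseteq[s-1]$ with $j=j(B)$, put $w^*(B)=x^B\psi(j)/j!$ if $j\ge0$, and $w^*(B)=0$ otherwise. By (\ref{mult}),
\begin{equation}\label{star}
w(\A)=\sum_{A\in\A}w(A)\big(1-\mathbf 1_{s\in A}+yj(A)\big)=w^*(\N)+\sum_jp_jw^*(\PP_j),
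\end{equation}
where $p_j=\phi(j)/(1+\phi(j))$. Indeed, the terms of $B$ and $B+s$ are $x^B(1+jy)/j!$ and $x^Bj(j-1)y^2/j!$.

{\em Step 1: removing $s$.} The function $\phi$ is log-concave on $(1,\infty)$. So if $j+j'=2k$, then $\phi(j)\phi(j')\le\phi(k)^2<1$, and hence $p_j+p_{j'}\le1$. Form a family $\B$ as follows. Take $\N$. For each pair $j\ne j'$ with $j+j'=2k$, take whichever of $\PP_j,\PP_{j'}$ has larger $w^*$-weight. Finally, each member of $\PP_k$ misses exactly $i$ elements of $[s-1]$, so for some $v\in[s-1]$ the members missing $v$ have $w^*$-weight at least $\frac i{s-1}w^*(\PP_k)$. Take these as well.

By Lemma \ref{tight}(3), $\B$ is $t$-intersecting. Since $i/(s-1)>p_k$, (\ref{star}) gives $w^*(\B)\ge w(\A)$. By Lemma \ref{one} this is strict if $k\ge2$. By Fact \ref{comp} we may assume that $\B$ is a left-compressed upset on $[s-1]$.

{\em Step 2: removing $s-1$.} Let $w'$ be the weight on $2^{[s-2]}$ with $x_0$ replaced by $1+x+y$. Lemma \ref{num}(1) gives $c_j\le1$ and
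$$w^*(\B)\le w'(\N(\B))+\sum_{j\ge1}c_jw'(\PP_j(\B)).$$
Let $\B'$ consist of $\N(\B)$, all $\PP_j(\B)$ with $j>2k$, and, for each pair of positive integers with $j+j'=2k+1$, whichever of $\PP_j(\B),\PP_{j'}(\B)$ has larger $w'$-weight. By Lemma \ref{tight}(3) with $m=s-1$, the family $\B'$ is $t$-intersecting.

The hypothesis of Lemma \ref{num}(2) holds, by Lemma \ref{two} if $k\ge2$, and by Lemma \ref{big} with $m=s-1$ if $k=1$. Thus $w'(\B')\ge w^*(\B)\ge w(\A)$. For $k\ge2$ the last inequality is strict, contradicting optimality. For $k=1$ we have found an optimal system on $[2r-t-2]$ with all weights, including $x_0$, positive. This contradicts the last assertion of the induction hypothesis.
\end{proof}

These two bounds on the weights are enough for pushing-pulling to succeed.

\begin{lemma}\label{four}
$\A$ is invariant under all permutations of $[s]$, and $x_1=\dots=x_s$.
\end{lemma}
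\begin{proof}
Let $\ell\le s$ be largest such that $\A$ is invariant under the permutations of $[\ell]$. Then $w(\A)$ is a nonnegative combination of the polynomials $\sigma_b(x_1,\dots,x_\ell)$. The coefficient for $b=\min\{\ell,r\}$ is positive, because $[\min\{r,s\}]\in\A$. So $x_1=\dots=x_\ell=\xi$ by Fact \ref{mac}.

Suppose $\ell<s$. Then $s>t$, so $i\ge1$ and $k\ge2$. Let $R=[s]\setminus[\ell+1]$. For $B\subseteq R$ and $0\le b\le\ell+1$, the {\em layer} $(b,B)$ consists of the members $C\cup B$ of $\A$ with $C\in[\ell+1]^{(b)}$. By symmetry and left-compression, a nonempty layer is either {\em complete} (every $C$ occurs) or {\em partial} ($1\le b\le\ell$ and exactly the sets $C\subseteq[\ell]$ occur). As $\A$ is generated by sets of size at most $r$, the maximality of $\ell$ gives a partial layer of positive weight.

If $\ell=s-1$ and $(b,\emptyset)$ is partial, then the upset $\A$ equals $\{A:|A\cap[s-1]|\ge b\}$, contradicting Lemma \ref{one}. So $\ell\le s-2$.

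We keep the complete layers, complete some partial layers, and delete the others. We also replace $x_1,\dots,x_{\ell+1}$ by their mean $\bar x$. We will choose the layers so that the new family is $t$-intersecting and has larger weight.

{\em Intersections.} The smallest intersection between a complete layer $(b,B)$ and a nonempty layer $(b',B')$ is already $\max\{0,b+b'-\ell-1\}+|B\cap B'|$, so completing the latter does no harm. Between two partial layers, possibly equal, it is $\max\{0,b+b'-\ell\}+|B\cap B'|$. Completing both brings this below $t$ only if $b+b'>\ell$ and $b+b'-\ell+|B\cap B'|=t$. In that case two members of $\A$ avoiding $\ell+1$ share exactly $t$ elements, including $B\cap B'$. By Lemma \ref{tight}(1), we therefore only have to avoid completing two partial layers with
\begin{equation}\label{conflict}
B\cap B'=\emptyset\quad\text{and}\quad b+b'=\ell+t.
\end{equation}

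{\em Weights.} By Fact \ref{mac} no complete layer loses weight. The weight of a partial layer $(b,B)$ that we complete is multiplied by $\gamma_b=\binom{\ell+1}b\bar x^b\big/\big(\binom\ell b\xi^b\big)$. Put $\rho=y/\xi$. Fact \ref{mac} and the bound $(\bar x/\xi)^b\ge(\frac\ell{\ell+1})^\ell>\frac13$ give
\begin{equation}\label{gam}
\gamma_b\ge1+\frac{\rho b}{\ell+1-b}>1,\qquad\gamma_b>\frac13\cdot\frac{\ell+1}{\ell+1-b}.
\end{equation}
Complete all partial layers with $b<t$, for which (\ref{conflict}) cannot occur. If $\ell<t$ we are done, so assume $\ell\ge t$. Put $h=(\ell+t)/2$ and $Q=h/(\ell+1-h)$. Since $\ell\le s-2$, Lemma \ref{three} gives
\begin{equation}\label{Q}
Q=1+\frac{2t-2}{\ell+2-t}\ge\frac{a-1}i\ge\frac{1+z}{(k-1)yz}.
\end{equation}
As $z\le k\xi$, both alternatives in Lemma \ref{two} imply $Z<2(1+z)/(1+2z)$. Hence
\begin{equation}\label{rhoQ}
\rho Q\ge\frac{1+z}{zZ}>\frac{1+2z}{2z}>1.
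\end{equation}

{\em Case 1: partial layers with $t\le b\le\ell$ and $b\ne h$.} Let $b'=\ell+t-b$. We have $(\ell+1-b)(\ell+1-b')=bb'-(\ell+1)(t-1)$ and $bb'\le h^2$. So $(\gamma_b-1)(\gamma_{b'}-1)\ge\rho^2Q^2>1$, that is, $1/\gamma_b+1/\gamma_{b'}<1$. Let $W_b$ be the total weight of the partial layers with first coordinate $b$. Then $\max\{\gamma_bW_b,\gamma_{b'}W_{b'}\}>W_b+W_{b'}$ unless both weights vanish. Complete the layers of the class attaining the maximum, and delete those of the other class.

{\em Case 2: partial layers with $b=h$.} Put
$$\tau=\min\Big\{z,\frac{2z}{1+2z}\Big\},\qquad\theta=\frac\tau{1+\tau}<\frac12.$$
We have $\theta\gamma_h>1$. Indeed, if $z\ge1/4$, then $1+z>Z$, so (\ref{rhoQ}) gives $\tau\rho Q>1$, and $\theta\gamma_h\ge\theta(1+\rho Q)>1$. If $z<1/4$, then $\tau=z$, and (\ref{gam}) and (\ref{Q}) give $\theta\gamma_h>\theta Q/3>1/(3z)>1$.

Let $\M=\{B\subseteq R:(h,B)\text{ is partial}\}$, and let $W(B)$ be the weight of the layer $(h,B)$. It suffices to find an intersecting subfamily $\mathcal I\subseteq\M$ with $W(\mathcal I)\ge\theta W(\M)$, and to complete exactly these layers. We choose $\mathcal I$ at random. Let
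\begin{align*}
\M^0&=\{B\in\M:s\notin B,\ B+s\in\M\},\\
\M^-&=\{B\in\M:s\notin B,\ B+s\notin\M\},\\
\M^+&=\{B\in\M:s\in B,\ B-s\notin\M\}.
\end{align*}
So $\M$ is partitioned into $\M^-$, $\M^+$ and the pairs $\{B,B+s\}$ with $B\in\M^0$.

If $B\in\M^-$ is disjoint from $B'\in\M$, then $B'\in\M^+$. Otherwise the layer $(h,B'-s)$ is nonempty, the layer $(h,B+s)$ is complete, and they contain two sets sharing only $2h-\ell-1=t-1$ elements.

We have $|R-s|=2m$, where $m=a-h-1$. For $B\in\M^0$ put $d(B)=m-|B|$, so that $r-h-|B|=k+d(B)$. Thus $W(B+s)=(k+d(B))yW(B)$ if $d(B)\ge-k$, and both weights vanish otherwise. For $d\ge1$ let
$$\beta_d=\theta\Big(1+\frac1{(k+d)y}\Big).$$
These numbers decrease with $d$, and $\theta<\beta_d\le1$ because $\tau\le z$.

Let $U$ be uniform on $[0,1]$. Put $\M^+$ into $\mathcal I$ if $U\le\theta$, and $\M^-$ otherwise. For $B\in\M^0$ with $d=d(B)$, take
\begin{itemize}
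\item only $B+s$, if $d=0$ or $U\le\beta_{|d|}$;
\item both $B$ and $B+s$, if $d<0$ and $U>\beta_{|d|}$;
\item neither, if $d>0$ and $U>\beta_d$.
\end{itemize}

We check that $\mathcal I$ is intersecting. If $U\le\theta$, all its members contain $s$. If $U>\theta$, we have seen that the members of $\M^-$ meet all members of $\mathcal I$. The chosen members of $\M^0$ have more than $m$ elements in $R-s$, so they meet each other. Finally, suppose a chosen $B\in\M^0$ is disjoint from $B'+s$, where $B'\in\M^0$. Then $d(B')\ge|d(B)|>0$, so $U>\beta_{|d(B)|}\ge\beta_{d(B')}$ and $B'+s$ is not chosen.

We check that the expectation of $W(\mathcal I)$ is at least $\theta W(\M)$. Each member of $\M^+\cup\M^-$ is chosen with probability at least $\theta$. A pair $\{B,B+s\}$ keeps on average the fraction $\theta$ of its weight if $d(B)>0$, and the fraction $z/(1+z)\ge\theta$ if $d(B)=0$. If $d(B)=-d$ with $1\le d\le k$, it loses the fraction $\beta_d/(1+(k-d)y)$. With $u=(k+d)y\in[z,2z]$, this is at most $1-\theta$ exactly when
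$$u(1+2z-u)-\tau(1+u)\ge0.$$
The left side is concave in $u$. It is nonnegative at $u=z$ and $u=2z$ by the definition of $\tau$. So the required $\mathcal I$ exists.

In every case the partial layers under consideration gain weight in total, unless their weight is zero. We obtain a heavier system with the same $|\vec x|$, a contradiction.
\end{proof}

By Lemma \ref{four}, $\A=\{A\subseteq[s]:|A|\ge b\}$ for some $b$. The $t$-intersecting property gives $b\ge a$, and optimality gives $b=a$. If $a=r$, then $i\ge1$ and $k=1$, contrary to Lemma \ref{three}. If $a=r-1$, then $w(\A)=\sigma_r(x_0,\dots,x_s)$ with $s+1=2r-t-1$, contrary to Fact \ref{mac}. So $i\le r-t-2$, and Theorem \ref{class} is proved. \qed

\medskip
Since an optimal system exists, Theorem \ref{class} and Lemma \ref{frankl} give $\Lambda^*=\Lambda$. We next describe the nearly optimal $r$-graphs. We may add isolated vertices of weight zero whenever convenient.

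\begin{lemma}\label{near}
Consider a sequence of $t$-intersecting $r$-graphs $G$ with feasible weightings $x_1\ge x_2\ge\cdots$ such that $\lambda(G,\vec x)\to\Lambda$. Then there is an optimal pair $(i,\alpha)$ such that, along a subsequence, $G\subseteq F_i$ and $x_v\to\alpha$ for all $v\le t+2i$.
\end{lemma}
\begin{proof}
Compress $G$ to a left-compressed $r$-graph $G'$. Along a subsequence, the trace $\A$ of $G'$ on $[2r-t]$ is constant and $x_1,\dots,x_{2r-t}$ converge. By (\ref{trace}) the limit system is optimal. Apply Theorem \ref{class} to its vertices of positive weight. We get an optimal pair $(i,\alpha)$ such that, with $s=t+2i$ and $a=t+i$, we have $x_v\to\alpha$ for $v\le s$ and $x_{s+1}\to0$. Every edge of $G'$ avoiding $[2r-t]\setminus[s]$ lies in $F_i$, so $\lambda(G'\cap F_i,\vec x)\to\Lambda$.

Let $\kappa=\alpha^a(1-s\alpha)^{r-a}/(r-a)!$, which is positive by Theorem \ref{class}. Far enough along the sequence, the following holds:
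\begin{equation}\label{rigid}
\text{if $H$ is $t$-intersecting and }\lambda(H\cap F_i,\vec x)\ge\Lambda-\kappa/2,\text{ then }H\subseteq F_i.
\end{equation}
Indeed, given $e\in H\setminus F_i$, choose $A\in[s]^{(a)}$ with $|A\cap e|<t$. The $r$-sets $A\cup C$ with $C\cap([s]\cup e)=\emptyset$ lie in $F_i\setminus H$. Their total weight is $\kappa-o(1)$, uniformly in $e$, whereas $\lambda(F_i)\le\Lambda$.

So $G'\subseteq F_i$. Now undo the compressions one at a time. Suppose $H$ is one of the $r$-graphs on the way from $G$ to $G'$, and $\pi_{uv}(H)\subseteq F_i$. If $v\le s$, the compression preserves $|e\cap[s]|$, so $H\subseteq F_i$. If $v>s$, the edges of $H$ avoiding $v$ lie in $F_i$. Then $\lambda(H\cap F_i,\vec x)\ge\lambda(G,\vec x)-x_{s+1}$, and $H\subseteq F_i$ by (\ref{rigid}). Hence $G\subseteq F_i$.
\end{proof}

\noindent{\bf\em Proof of Theorem \ref{lag}.}
We have shown that $\Lambda^*=\Lambda=\max_i\lambda(F_i)$. If no suitable $c$ existed, a sequence of counterexamples would contradict Lemma \ref{near}. \qed

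\section{An application to a hypergraph Tur\'an problem}

Write $\HH=\HH^r_t$ and $f(n)=f^r_t(n)$. The {\em link} of a vertex $v$ in $G$ is $\{e-v:v\in e\in G\}$. A {\em blowup} of an $r$-graph replaces its vertices by disjoint classes and its edges by complete $r$-partite $r$-graphs. Each $S(V_0,\dots,V_{t+2i})$ is a blowup of a subgraph of $F_i$.

Call a pair of vertices of an $n$-vertex $r$-graph {\em heavy} if it lies in $r^3$ edges any two of which meet exactly in that pair, and {\em light} otherwise. By considering a maximal such collection of edges, we see that a light pair lies in $O(n^{r-3})$ edges. Members of $\HH$ have fewer than $r^3$ vertices, so a greedy choice of edges gives the following.

\begin{fact}\label{greedy}
An $\HH$-free $r$-graph has no edges $e,e'$ with $|e\cap e'|<t$ such that all pairs between $e\setminus e'$ and $e'\setminus e$ are heavy. This remains true if one of these pairs, instead of being heavy, lies in an edge with no other vertex in $e\cup e'$.
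\end{fact}

Call an $r$-graph {\em admissible} if $|e\cap e'|\ge t$ for all edges $e,e'$ such that every pair in $e\cup e'$ is covered. Admissible $r$-graphs are $\HH$-free. They include the $t$-intersecting ones, and are closed under subgraphs and blowups. In particular $ex(n,\HH)\ge f(n)\ge(\Lambda-o(1))n^r$. By Fact \ref{greedy}, an $\HH$-free $r$-graph becomes admissible when we delete the $O(n^{r-1})$ edges containing light pairs.

The next lemma is Zykov's symmetrization.

\begin{lemma}\label{zykov}
Every admissible $r$-graph can be turned into a blowup of a $t$-intersecting $r$-graph by a sequence of steps, each of which changes only the edges at one vertex, preserves admissibility, and does not decrease the size.
\end{lemma}
\begin{proof}
Group the vertices into classes with equal links. Suppose no edge meets both of two classes $C,C'$, where the degree in $C$ is at least that in $C'$. Give the vertices of $C'$, one at a time, the link of $C$. No edge has two vertices in $C\cup C'$, so each step is as required, and in the end there are fewer classes. When no such $C,C'$ remain, the $r$-graph is a blowup of the subgraph induced by one vertex from each class. That subgraph is $t$-intersecting by admissibility.
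\end{proof}

An $n$-vertex blowup of $G$ has at most $\lambda(G)n^r$ edges. So Theorem \ref{lag} gives
\begin{equation}\label{asym}
(\Lambda-o(1))n^r\le f(n)\le ex(n,\HH)\le\Lambda n^r+O(n^{r-1}),
\end{equation}
which proves Corollary \ref{dens}.

\subsection{Stability}

For an $r$-graph $G$ on $n$ vertices, let $\dist(G)$ be the minimum of $|G\triangle S(V_0,\dots,V_{t+2i})|/n^r$ over all optimal pairs $(i,\alpha)$ and all partitions with $|V_p|=\lfloor\alpha n\rfloor$ for $p\ge1$.

\begin{theo}\label{stab}
If $G$ is an $\HH$-free $r$-graph with $n\to\infty$ vertices and $(\Lambda-o(1))n^r$ edges, then $\dist(G)\to0$.
\end{theo}

For blowups of $t$-intersecting $r$-graphs this follows from Lemma \ref{near}, with weights proportional to the class sizes. In the spirit of the local stability method of \cite{NY}, we derive the general case from a statement about $r$-graphs that are already close to the construction.

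\begin{lemma}\label{local}
There are $K,\varepsilon_0,n_0>0$ with the following property. Let $G$ be an $\HH$-free $r$-graph on $n\ge n_0$ vertices with $\dist(G)\le\varepsilon_0$ and $\delta(G)\ge(r\Lambda-\varepsilon_0)n^{r-1}$. Then some $S=S(V_0,\dots,V_{t+2i})$ on the same vertex set satisfies $|G\triangle S|\le K(|S|-|G|)$.
\end{lemma}
\begin{proof}
For an optimal pair $(i,\alpha)$ put $s=t+2i$, $a=t+i$ and $\alpha_0=1-s\alpha$, and let $w$ be given by the weights $(\alpha_0,\alpha,\dots,\alpha)$. By finiteness there is $c\in(0,1)$ such that, for every optimal pair, each $\A\subseteq2^{[s]}$ with $w(\A)<\Lambda$ has $w(\A)\le\Lambda-4c$. Let $K=1+4/c$.

Suppose no $\varepsilon_0,n_0$ work. Then there are an optimal pair and a sequence of counterexamples $G$ with $n\to\infty$, $\delta(G)\ge(r\Lambda-o(1))n^{r-1}$ and $|G\triangle S|=o(n^r)$. Here $S=S(V_0,\dots,V_s)$ and $|V_p|=(\alpha+o(1))n$ for $p\in[s]$. By Theorem \ref{class}, either $\alpha_0>0$ and $a\le r-2$, or $\alpha_0=0$ and $a=r$. In the second case we may take $V_0=\emptyset$. Multiplying (\ref{mult}) by $\alpha$ and summing over $[s]$ gives $s\alpha r\Lambda\ge a\Lambda$, so
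\begin{equation}\label{half}
2\alpha r>1.
\end{equation}

A set is {\em transversal} if it has at most one vertex in each of $V_1,\dots,V_s$. Its {\em type} is the set of $p\in[s]$ for which it meets $V_p$. For $p\in[s]$, let $L_p$ consist of the transversal $(r-1)$-sets whose type avoids $p$ and has size at least $a-1$. Let $L_0$ consist of those whose type has size at least $a$. By (\ref{mult}), $|L_p|=(r\Lambda+o(1))n^{r-1}$, except that $L_0=\emptyset$ when $\alpha_0=0$.

Call a vertex {\em $p$-like} if its link differs from $L_p$ in $o(n^{r-1})$ sets. The error term is the same for all vertices, and may be enlarged during the proof. All but $o(n)$ vertices of $V_p$ are $p$-like. For $p\in[s]$, each vertex outside $V_p$ lies in $\Omega(n^{r-2})$ members of $L_p$. So a $p$-like vertex forms heavy pairs with all but $o(n)$ vertices outside $V_p$. Similarly a $0$-like vertex forms heavy pairs with all but $o(n)$ vertices. In particular, all but $o(n^2)$ transversal pairs are heavy.

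\medskip
{\em Claim 1. For $p\in[s]$, no edge contains two $p$-like vertices.}

Suppose an edge $g$ contains $p$-like vertices $u,u'$. Choose $A,A'\in[s]^{(a)}$ with $|A\cap A'|=t$ and $p\in A\cap A'$. Pick a random vertex $u_q\in V_q$ for each $q\in[s]-p$. Let $e$ consist of $u$, the $u_q$ with $q\in A-p$, and $r-a$ random vertices of $V_0$. Define $e'$ in the same way from $u'$ and $A'$, with new random vertices of $V_0$. With probability $1-o(1)$, the sets $e,e'$ are edges, $|e\cap e'|=t-1$, $g\cap(e\cup e')=\{u,u'\}$, and all other pairs between $e\setminus e'$ and $e'\setminus e$ are heavy. This contradicts Fact \ref{greedy}.

\medskip
{\em Claim 2. Every vertex is $p$-like for some $0\le p\le s$.}

Otherwise, along a subsequence, there is a vertex $v$ whose link $L$ differs from each $L_p$ in $\Omega(n^{r-1})$ sets. Let $X$ be the set of vertices forming a heavy pair with $v$. We may assume that $|X\cap V_p|/n$ has a limit $\zeta_p$ for each $p$. Put $J=\{p\in[s]:\zeta_p>0\}$. By Claim 1 and the bound for light pairs, all but $o(n^{r-1})$ members of $L$ are transversal subsets of $X$ with type contained in $J$.

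If $\alpha_0>0$, then $\zeta_0>0$. For otherwise almost all members of $L$ are members of $L_0$ avoiding $V_0$. Since $a\le r-2$, a positive proportion of $L_0$ meets $V_0$, and the degree of $v$ would be too small.

{\em Case 1: $|J|\le s-2$.} Fix a large integer $N$. Pick one random vertex from each $V_p$ with $p\in J$, and give it weight $\alpha$. If $\alpha_0>0$, also pick $N$ random vertices of $V_0$, each of weight $\alpha_0/N$. Add $v$ with weight $2\alpha$. The total weight is at most $1$. Let $H$ consist of the edges of $G$ that contain $v$ and lie in this set. With probability $1-o(1)$ all pairs of random vertices are heavy. Then $H$ is $t$-intersecting by Fact \ref{greedy}, so $\lambda(H,\vec x)\le\Lambda$. But the expectation of $\lambda(H,\vec x)$ is at least $2\alpha r\Lambda(1-O(1/N)-o(1))$, contradicting (\ref{half}).

{\em Case 2: $|J|\ge s-1$.} Let $p=0$ if $J=[s]$, and otherwise let $p$ be the element of $[s]\setminus J$. By the degree condition, $|L\setminus L_p|=\Omega(n^{r-1})$. So we may assume that $L$ has $\Omega(n^{r-1})$ members of one type $A\subseteq J$, where $|A|\le a-1$ if $p=0$ and $|A|\le a-2$ otherwise. In both cases $|A|+a-|J|\le t-1$.

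Suppose first that $|J|\ge a$, and choose $A'\in J^{(a)}$ with $|A\cap A'|<t$. Pick a random member $g\in L$ of type $A$. Form an $r$-set $e'$ of type $A'$ by using the vertices of $g$ in the parts indexed by $A\cap A'$, and random vertices of $X$ from the appropriate parts elsewhere. Any given $r$-set equals $e'$ with probability $O(n^{-r})$. Any given pair occurs between $g$ and the new vertices with probability $O(n^{-2})$. Hence, with probability $1-o(1)$, the sets $g+v$ and $e'$ are edges violating Fact \ref{greedy}.

If $|J|<a$, then $s=a=t$, $|A|\le t-2$ and $\alpha_0>0$. Among the members of $L$ of type $A$, some $\Omega(n^{r-1-|A|})$ agree outside $V_0$. Two of these have disjoint parts in $V_0$ with all pairs between these parts heavy. Adding $v$ gives two edges with at most $t-1$ common vertices, again violating Fact \ref{greedy}. This proves Claim 2.

\medskip
After moving $o(n)$ vertices and updating $S$, every vertex of $V_p$ is $p$-like, for all $p$. By Claim 1 every edge of $G$ is now transversal. It remains to count. Let $G'$ be obtained from $G$ by deleting the edges that contain a light pair disjoint from $V_0$.

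Pick $u_p\in V_p$ independently at random for $p\in[s]$, and let $U=\{u_1,\dots,u_s\}$. For a family $E$ of transversal $r$-sets put
$$N_U(E)=\sum_{e\in E,\ e\subseteq U\cup V_0}\ \prod_{p\in{\rm type}(e)}|V_p|.$$
Then $N_U(E)\le n^r$, the expectation of $N_U(E)$ is $|E|$, and $N_U(S)=|S|$ for every $U$. Let $\A_U$ be the family of sets $A\subseteq[s]$ with $|A|\le r$ such that $U\cup V_0$ contains at least $c2^{-s}n^{r-|A|}$ edges of $G'$ of type $A$. Call $U$ {\em good} if all its pairs are heavy and $[s]^{(a)}\subseteq\A_U$, and {\em bad} otherwise. Let $\nu$ be the probability that $U$ is bad. There are $O(\nu n^2)$ light transversal pairs disjoint from $V_0$, so $|G\setminus G'|=O(\nu n^{r-1})$.

\medskip
{\em Claim 3. If $U$ is bad, then $N_U(G')\le|S|-2cn^r$.}

We have $N_U(G')\le(w(\A_U)+c+o(1))n^r$ and $|S|=(\Lambda+o(1))n^r$. By the choice of $c$, it suffices to show $w(\A_U)<\Lambda$.

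Every vertex forms light pairs with only $o(n)$ vertices of $V_0$. So for $A,A'\in\A_U$ there are edges $e,e'\subseteq U\cup V_0$ of these types, disjoint in $V_0$, such that all pairs between $e\setminus e'$ and $e'\setminus e$ meeting $V_0$ are heavy. By Fact \ref{greedy}, $|A\cap A'|\ge t$ whenever all pairs $u_pu_q$ with $p,q\in A\cup A'$ are heavy.

If all pairs in $U$ are heavy, then $\A_U$ is $t$-intersecting and misses an $a$-set, so $w(\A_U)<\Lambda$ by Theorem \ref{class}.

If $u_pu_q$ is light, then no member of $\A_U$ contains both $p$ and $q$. So we can move all the weight from one of them to the other without decreasing the weight of $\A_U$. Repeat this while some light pair has two positive weights. The vertices of positive weight then carry a system in which some $x_p\ge2\alpha$ with $p\in[s]$. This system is not optimal, since (\ref{mult}) would give $x_pr\Lambda=x_p\,\partial w/\partial x_p\le\Lambda$, contrary to (\ref{half}). So again $w(\A_U)<\Lambda$, proving Claim 3.

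\medskip
{\em Claim 4. Let $e\in G'\setminus S$. Given that $e\subseteq U\cup V_0$, the probability that $U$ is good is $o(1)$, uniformly in $e$.}

The type $A$ of $e$ has size less than $a$. With conditional probability $1-o(1)$, every $u_p$ with $p\notin A$ forms heavy pairs with all of $e\cap V_0$. Suppose this holds and $U$ is good. Take $A'\in[s]^{(a)}$ with $|A\cap A'|<t$. As $A'\in\A_U$, there is an edge $e'\subseteq U\cup V_0$ of type $A'$ whose vertices in $V_0$ avoid $e$ and form heavy pairs with all of $e$. Then $e,e'$ violate Fact \ref{greedy}. This proves Claim 4.

\medskip
By Claim 4, bad sets $U$ account for a $1-o(1)$ fraction of the expectation of $N_U(G'\setminus S)$. Hence $|G'\setminus S|\le(1+o(1))\nu n^r$, and good sets contribute $o(\nu n^r)$ to this expectation. For large $n$ we get $|G\setminus S|\le2\nu n^r$ and, by Claim 3,
$$|G|\le\nu(|S|-2cn^r)+(1-\nu)|S|+o(\nu n^r)\le|S|-c\nu n^r.$$
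Therefore $|G\triangle S|=|S|-|G|+2|G\setminus S|\le K(|S|-|G|)$, contradicting the choice of $G$.
\end{proof}

Fix $K$ and $\varepsilon_0<r\Lambda$ as in Lemma \ref{local}. To {\em clean} an $r$-graph, repeatedly delete a vertex of degree less than $(r\Lambda-\varepsilon_0)m^{r-1}$, where $m$ is the current number of vertices. If we start from an $\HH$-free $r$-graph with $n$ vertices and $(\Lambda-o(1))n^r$ edges, and $m$ vertices remain, then at least
$$\Lambda m^r+\frac{\varepsilon_0}r(n^r-m^r)-o(n^r)$$
edges remain. By (\ref{asym}), cleaning deletes only $o(n)$ vertices.

\medskip
\noindent{\bf\em Proof of Theorem \ref{stab}.}
After deleting $O(n^{r-1})$ edges we may assume that $G$ is admissible. Suppose that $\dist(G)\ge\varepsilon$ along a subsequence, where $0<\varepsilon<\varepsilon_0$. The process in Lemma \ref{zykov} ends at distance $o(1)$, and each step changes the distance by at most $1/n$. So it passes through an admissible $r$-graph at distance $\varepsilon+o(1)$. Cleaning this $r$-graph gives $G'$ with $(1-o(1))n$ vertices, $(\Lambda-o(1))n^r$ edges and $\dist(G')=\varepsilon+o(1)$.

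Lemma \ref{local} gives $S$ with $|G'\triangle S|\le K(|S|-|G'|)=o(n^r)$. As $S$ is a blowup of a $t$-intersecting $r$-graph with $(\Lambda-o(1))n^r$ edges, $\dist(S)\to0$. Hence $\dist(G')\to0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main}}

Take an $r$-graph attaining $f(m-1)$, and add a new vertex to the part containing a vertex of maximum degree. This shows that
\begin{equation}\label{inc}
f(m)-f(m-1)\ge\frac{rf(m-1)}{m-1}>(r\Lambda-\varepsilon_0)m^{r-1}
\end{equation}
for large $m$.

Let $G$ be an $\HH$-free $r$-graph with $n$ vertices and at least $f(n)$ edges, where $n$ is large. Cleaning yields an $r$-graph $G'$ on $m=(1-o(1))n$ vertices, and $\dist(G')\le\varepsilon_0$ by Theorem \ref{stab}. Lemma \ref{local} gives $S$ with $|G'\triangle S|\le K(|S|-|G'|)$. In particular $|G'|\le|S|\le f(m)$.

If any vertex was deleted, then (\ref{inc}) gives $|G|<f(n)$, a contradiction. So $G=G'$ and $|G|=|S|=f(n)$. It follows that $|G\triangle S|=0$, that is, $G=S$. \qed

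\medskip
{\bf Remarks.} For $t=1$, an optimal system with $x_0>0$ and $i\ge1$ would satisfy $1=i/(a-1)\le Zz/(1+z)<1$ by Lemmas \ref{two} and \ref{three}. So only the star $F_0$ and the complete $r$-graph $F_{r-1}$ can be optimal. Their values of $r!\lambda$ are $(1-1/r)^{r-1}$ and $r!\binom{2r-1}r/(2r-1)^r$, and comparing them recovers the Tur\'an theorems of \cite{HK,WPC,BNY}.

For larger $t$ the intermediate Frankl families are needed. Fix $t$ and let $r\to\infty$. Then $r!\lambda(F_0)\to\mathrm e^{-t}$ and $r!\lambda(F_{r-t})\to0$, while $r!\lambda_1(1/r)\to(t+3)\mathrm e^{-t-2}$. Since $\mathrm e^2<8$, neither the star nor the complete $r$-graph is optimal when $t\ge5$ and $r$ is large.

\end{document}
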